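\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\oh}{\otimes_h}
\newcommand{\opt}[1]{\mathop{\mathrm{opt}^{#1}}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}
\title[R\'enyi conditional mutual information]{A quantum R\'enyi conditional mutual information on both sides of order one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a R\'enyi generalization $I_\alpha(A:C|B)$ of the quantum conditional mutual information for $2/3\le\alpha\le 2$. It is additive, symmetric in $A$ and $C$, monotone under local channels on both $A$ and $C$, and satisfies purification duality. It vanishes exactly on quantum Markov chains, obeys chain-rule bounds, and tends to $I(A:C|B)$ as $\alpha\to1$. When $B$ is classical, it equals the sandwiched R\'enyi divergence from the set of Markov chains. A R\'enyi family with additivity, two-sided data processing and duality was previously known only for $1/2\le\alpha\le1$. Our quantity is obtained by interpolating the Schatten norms of two crossing bipartitions of a purification.
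\end{abstract}
\maketitle

\section{Introduction}

The conditional mutual information
$$I(A:C|B)=H(AB)+H(BC)-H(B)-H(ABC)$$
is a basic measure of quantum correlations, and it is a long-standing problem to find R\'enyi versions of it that keep its structural properties \cite{BSW,GBT}. All Hilbert spaces below are finite-dimensional, and $AB$ stands for $A\otimes B$. States are density matrices, and powers of positive semi-definite matrices are taken on the support. A state with $I(A:C|B)=0$ is a \emph{Markov chain}. For a vector $\psi\in HK$ we put $\psi_H:=\tr_K\proj{\psi}$. We write $\|\psi\|_{p;H|K}:=\|\psi_H^{1/2}\|_p$ for the Schatten $p$-norm of $\psi$ regarded as a matrix. The sandwiched R\'enyi divergence and conditional entropy are
$$D_\alpha(\rho\|\sigma):=\frac{\alpha}{\alpha-1}\log\big\|\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}}\big\|_\alpha,\qquad
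H_\alpha(A|B)_\rho:=-\inf_{\eta}D_\alpha(\rho_{AB}\|\mathbf 1\otimes\eta),$$
where $\eta$ runs over the positive definite states on $B$. For $\alpha>1$ the divergence is $+\infty$ unless $\operatorname{supp}\rho\subset\operatorname{supp}\sigma$. The symbol $\opt{\varepsilon}$ denotes the supremum if $\varepsilon>0$ and the infimum if $\varepsilon<0$, always over positive definite states.

Given two norms $X,Y$ on the same space and $\theta\in[0,1]$, the complex interpolation norm is
$$[X,Y]_\theta(\psi):=\inf_F\ \sup_{t\in\mathbb R}\ \max\{X(F(it)),\,Y(F(1+it))\}.$$
Here $F$ is bounded and continuous on the strip $0\le\Re z\le1$, analytic in its interior, and $F(\theta)=\psi$.

\medskip

Throughout the paper,
$$\alpha\in[2/3,2]\setminus\{1\},\qquad \delta:=1-\frac1\alpha\in\Big[-\frac12,\frac12\Big],\qquad \frac1p:=\frac12+\delta.$$
For $\psi\in ABCD$ we set
\begin{equation}\label{eq:N}
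\begin{aligned}
W_\delta&:=\big[\,\|\cdot\|_{p;AB|CD},\ \|\cdot\|_{p;BC|AD}\,\big]_{1/2},\\
N_\delta(\psi)&:=\opt{\delta}_{\eta_B,\,\zeta_D}W_\delta\big((\eta_B\otimes\zeta_D)^{\delta/2}\psi\big).
\end{aligned}
\end{equation}
For a state $\rho$ on $ABC$ with purification $\psi\in ABCD$, we define
\begin{equation}\label{eq:I}
I_\alpha(A:C|B)_\rho:=\frac2\delta\log N_\delta(\psi).
\end{equation}
The first of our three theorems gives the structural properties of this quantity.

\begin{thm}\label{thm:structure}
The number \eqref{eq:I} is non-negative, does not depend on the purification, and is invariant under isometries on $A$, $B$ and $C$. Moreover, the following hold.
\begin{enumerate}
\item \emph{Symmetry and duality.} For every pure state on $ABCD$,
$$I_\alpha(A:C|B)=I_\alpha(C:A|B)=I_\alpha(A:C|D).$$
\item \emph{Additivity.} For all states $\rho$ on $ABC$ and $\rho'$ on $A'B'C'$,
$$I_\alpha(AA':CC'|BB')_{\rho\otimes\rho'}=I_\alpha(A:C|B)_\rho+I_\alpha(A':C'|B')_{\rho'}.$$
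\item \emph{Data processing.} For all quantum channels $\Phi:A\to A'$ and $\Psi:C\to C'$,
$$I_\alpha(A':C'|B)_{(\Phi\otimes\mathrm{id}\otimes\Psi)(\rho)}\le I_\alpha(A:C|B)_\rho.$$
\item If $C=C_1C_2$, then $I_\alpha(A:C_1|BC_2)_\rho\le I_\alpha(A:C_1C_2|B)_\rho$.
\end{enumerate}
\end{thm}

The symmetries are visible in \eqref{eq:N}, but data processing is not. We use a two-sided variational formula to show that $N_\delta$ is also the interpolation midpoint of two norms that represent conditional entropies. This second description gives data processing on $C$, and the first one transfers it to $A$. The details are in Section \ref{sect:structure}.

\medskip

The second theorem shows that $I_\alpha$ is a R\'enyi quantity of order $\alpha$.

\begin{thm}\label{thm:markov}
For every state $\rho$ on $ABC$,
\begin{equation}\label{ineq:markov}
I_\alpha(A:C|B)_\rho\le\inf\{D_\alpha(\rho\|\sigma):\sigma\text{ is a Markov chain}\}.
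\end{equation}
Equality holds when $B$ is classical, that is, when $\rho=\sum_b\lambda_b\proj{b}_B\otimes\rho^b_{AC}$. In this case the infimum can be restricted to states of the form
\begin{equation}\label{eq:cqmarkov}
\sigma=\sum_b\mu_b\proj{b}_B\otimes\tau^b_A\otimes\omega^b_C,
\end{equation}
with a probability vector $(\mu_b)$ and states $\tau^b,\omega^b$.
\end{thm}

For a probability distribution we may dephase \eqref{eq:cqmarkov}. Then $I_\alpha$ is the minimal R\'enyi divergence from classical Markov chains, which Tomamichel and Hayashi \cite{TH} studied in hypothesis testing. For trivial $B$ we recover the doubly minimized sandwiched R\'enyi mutual information $\inf_{\tau,\omega}D_\alpha(\rho_{AC}\|\tau\otimes\omega)$; see \cite{LP,CG,Burri}. Theorem \ref{thm:markov} is proved in Section \ref{sect:markov}.

\medskip

The third theorem, proved in Section \ref{sect:order}, concerns the dependence on $\alpha$.

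\begin{thm}\label{thm:order}
Let $\rho$ be a state on $ABC$, and write $I_\alpha=I_\alpha(A:C|B)_\rho$.
\begin{enumerate}
\item For $1<\alpha\le2$, put $\hat\alpha=\frac{\alpha}{2\alpha-1}$, $\beta=\frac{\alpha}{3\alpha-2}$ and $\gamma=\frac{\alpha}{2-\alpha}$. Then
$$H_\gamma(A|B)-H_\beta(A|BC)\le I_{\hat\alpha}\le I_\alpha\le H_\beta(A|B)-H_\gamma(A|BC).$$
\item $\lim_{\alpha\to1}I_\alpha=I(A:C|B)_\rho$.
\item The function $\alpha\mapsto(1-1/\alpha)I_\alpha$ is non-decreasing.
\item For each $\alpha$, we have $I_\alpha=0$ if and only if $\rho$ is a Markov chain.
\end{enumerate}
\end{thm}

\medskip

We close the Introduction with the history of the problem. Classically, $I(A:C|B)$ is the relative entropy from the set of Markov chains, so the right side of \eqref{ineq:markov} is a natural R\'enyi version. For quantum states this identity fails \cite{ILW}, and the right side of \eqref{ineq:markov} has the wrong limit as $\alpha\downarrow1$.

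Berta, Seshadreesan and Wilde \cite{BSW} proposed R\'enyi versions built from ordered products of powers of marginals. They obtained data processing on one of the two systems $A,C$ and asked for it on the other. Rubboli, Arqand and Wilde \cite{RAW} studied log-Euclidean versions. As pointed out in \cite{GBT}, neither work yields one family with data processing on both systems, duality and chain rules.

The closest earlier work is that of George, Berta and Tomamichel \cite{GBT}, who found such a family for $1/2\le\alpha\le1$. They also use complex interpolation, namely between the trace norm and a dual Haagerup norm of an operator associated with $\rho$. Their family is additive and monotone in $\alpha$, and it determines a strong converse exponent for state redistribution. It is not symmetric in $A$ and $C$, even for probability distributions.

To our knowledge, \eqref{eq:I} is the first R\'enyi family with additivity, two-sided data processing and duality at orders $\alpha>1$. It also appears to be the first such family, on either side of $1$, that extends the classical quantity of \cite{TH}. Two features of \cite{GBT} are not established here. We do not prove that $I_\alpha$ itself is monotone in $\alpha$ for every state (see Remark \ref{rem:monotone}), and we do not identify it with the exact exponent of a quantum protocol.

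\section{Data processing, duality and additivity}\label{sect:structure}

This section is devoted to Theorem \ref{thm:structure}. We begin by collecting the known results that we use.

For $1/2\le\beta\le\infty$, the conditional entropy $H_\beta$ is additive on product states and satisfies
\begin{equation}\label{ineq:cond}
H_\beta(A|BC)\le H_\beta(A|B).
\end{equation}
It tends to $H(A|B)=H(AB)-H(B)$ as $\beta\to1$. See \cite{MDSFT,Beigi,Tomamichel}.

A linear map that is contractive at both endpoints is contractive for the interpolation norms. In particular, $[X,Y]_\theta$ is monotone in $X$ and $Y$. In finite dimensions we also have \cite[Chapter 4]{BL}
\begin{equation}\label{eq:interp}
\begin{gathered}
[X,Y]_\theta=[Y,X]_{1-\theta}\le X^{1-\theta}Y^\theta,\qquad [X,Y]_\theta^*=[X^*,Y^*]_\theta,\\
\big[[X,Y]_{\theta_0},[X,Y]_{\theta_1}\big]_\theta=[X,Y]_{(1-\theta)\theta_0+\theta\theta_1}.
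\end{gathered}
\end{equation}
Duals are taken with respect to the bilinear pairing in fixed orthonormal bases.

For a Hilbert space $H$, let $H_c$ and $H_r$ be its column and row operator space structures, and put $H(\theta):=[H_c,H_r]_\theta$. We denote the Haagerup tensor product by $\oh$. The opposite operator space $E^{\mathrm{op}}$ has the same norm as $E$. The order of the factors in a Haagerup product affects the norm, but we always identify the underlying vector spaces. The following facts can be found in \cite[Chapters 2 and 5]{Pisier03} and \cite[Section 2]{Pisier96}; part (2) is Kouba's theorem.

\begin{lem}\label{lem:haagerup}
The following identities of finite-dimensional operator spaces are completely isometric.
\begin{enumerate}
\item $(E\oh F)^*=E^*\oh F^*$ and $(E\oh F)^{\mathrm{op}}=F^{\mathrm{op}}\oh E^{\mathrm{op}}$. Moreover, $\oh$ is associative, and tensor products of complete contractions are complete contractions.
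\item $[E_0\oh F_0,E_1\oh F_1]_\theta=[E_0,E_1]_\theta\oh[F_0,F_1]_\theta$.
\item $H(\theta)^*=H(\theta)^{\mathrm{op}}=H(1-\theta)$, $H(\theta)\oh K(\theta)=(HK)(\theta)$, and
$$[H(\theta_0),H(\theta_1)]_\theta=H((1-\theta)\theta_0+\theta\theta_1).$$
\end{enumerate}
The norm of $H(\theta)$ is the Hilbert norm, and every contraction $H\to K$ is a complete contraction $H(\theta)\to K(\theta)$. The norm of $H(1/q)\oh K(1-1/q)$ is $\|\cdot\|_{q;H|K}$.
\end{lem}

For $1\le q\le\infty$, Pisier's vector-valued Schatten class is
$$S_q[E]:=H(1/q)\oh E\oh K(1-1/q).$$
By \cite[Theorems 1.1 and 1.5]{Pisier98},
\begin{equation}\label{eq:pisier}
\|x\|_{S_q[E]}=\inf\{\|a\|_{2q}\|y\|_{S_\infty[E]}\|b\|_{2q}:x=(a\otimes b)y\},
\end{equation}
where $a$ acts on $H$ and $b$ acts on $K$. They may be taken positive definite, since a contraction can be absorbed into $y$. If $x=\bigoplus_kx_k$ is block diagonal with respect to orthogonal decompositions of $H$ and $K$, then \cite[Corollary 1.3]{Pisier98}
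\begin{equation}\label{eq:block}
\|x\|_{S_2[E]}^2=\sum_k\|x_k\|_{S_2[E]}^2.
\end{equation}

The next variational formula is a known consequence of \eqref{eq:pisier}; see \cite{DJKR,BG}. For $E=\com$ it is the multiplicative form of \cite[Lemma 2.1]{Zhang}. We include the short argument.

\begin{lem}\label{lem:variation}
Let $1\le q,r\le\infty$ and $\varepsilon:=1/r-1/q\ne0$. Then
$$\|x\|_{S_q[E]}=\opt{\varepsilon}_{\eta_H,\,\zeta_K}\big\|(\eta\otimes\zeta)^{\varepsilon/2}x\big\|_{S_r[E]}.$$
\end{lem}

\begin{proof}
Suppose first that $\varepsilon<0$. By \eqref{eq:pisier},
$$\|(\eta\otimes\zeta)^{\varepsilon/2}x\|_{S_r[E]}\le\|(\eta\otimes\zeta)^{-1/(2q)}x\|_{S_\infty[E]},$$
and the infimum of the right side is $\|x\|_{S_q[E]}$. Conversely, if $(\eta\otimes\zeta)^{\varepsilon/2}x=(a\otimes b)y$, then $x=(\eta^{-\varepsilon/2}a\otimes\zeta^{-\varepsilon/2}b)y$. H\"older's inequality gives $\|\eta^{-\varepsilon/2}a\|_{2q}\le\|a\|_{2r}$, and likewise for $b$. Hence $\|x\|_{S_q[E]}\le\|(\eta\otimes\zeta)^{\varepsilon/2}x\|_{S_r[E]}$.

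Now let $\varepsilon>0$. By Lemma \ref{lem:haagerup}, $S_q[E]^*=S_{q'}[E^*]$, where $q'$ is the conjugate exponent. Since $1/r'-1/q'=-\varepsilon$, the first case gives
$$\|x\|_{S_q[E]}=\sup_{\eta,\zeta}\ \sup_{y\neq0}\frac{|y(x)|}{\|(\eta\otimes\zeta)^{-\varepsilon/2}y\|_{S_{r'}[E^*]}}=\sup_{\eta,\zeta}\|(\eta^T\otimes\zeta^T)^{\varepsilon/2}x\|_{S_r[E]}.$$
Transposition permutes the positive definite states, so the claim follows.
\end{proof}

From now on we put
$$u:=\frac12+\delta=\frac1p,\qquad v:=\frac12-\delta,\qquad\frac1\beta:=1+2\delta,\qquad\frac1\gamma:=1-2\delta.$$
This agrees with the notation of Theorem \ref{thm:order}. Changing the sign of $\delta$ exchanges $u$ with $v$ and $\beta$ with $\gamma$. Define two norms on $ABCD$ by
\begin{align*}
X_\delta&:=\text{the norm of }B(v)\oh A(u)\oh(CD)(v),\\
Y_\delta&:=\text{the norm of }D(v)\oh A(u)\oh(BC)(v).
\end{align*}
Passing to the opposite space, we see that
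\begin{equation}\label{eq:Yop}
Y_\delta=\text{the norm of }(BC)(u)\oh A(v)\oh D(u).
\end{equation}
Finally, consider the following operator space structures on $AC$:
$$E_0:=A(u)\oh C(v),\qquad E_1:=C(u)\oh A(v),\qquad E:=[E_0,E_1]_{1/2}.$$

\begin{lem}\label{lem:key}
\begin{enumerate}
\item For every unit vector $\psi\in ABCD$,
$$X_\delta(\psi)=e^{\delta H_\beta(A|B)_\psi},\qquad Y_\delta(\psi)=e^{\delta H_\beta(A|D)_\psi}=e^{-\delta H_\gamma(A|BC)_\psi}.$$
\item $N_\delta$ is the norm of $S_2[E]=B(\frac12)\oh E\oh D(\frac12)$, and
\begin{equation}\label{eq:midpoint}
N_\delta=[X_\delta,Y_\delta]_{1/2}.
\end{equation}
\item $N_\delta(\psi)=\max\{|\langle\varphi,\psi\rangle|:N_{-\delta}(\varphi)\le1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma \ref{lem:variation} to the operator space $A(u)\oh(CD)(v)$, with $H=B$, $K=\com$, $1/q=v$ and $r=p$. Then $\varepsilon=2\delta$. Since $B(u)\oh A(u)=(AB)(u)$ and $\beta=p/2$, we obtain
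$$X_\delta(\psi)=\opt{\delta}_{\eta_B}\|\eta^\delta\psi\|_{p;AB|CD}=\opt{\delta}_{\eta_B}\|\eta^\delta\psi_{AB}\eta^\delta\|_\beta^{1/2}=\opt{\delta}_{\eta_B}e^{-\delta D_\beta(\psi_{AB}\|\mathbf 1\otimes\eta)}.$$
The last step uses $\delta=(1-\beta)/(2\beta)$. For either sign of $\delta$, the right side is $e^{\delta H_\beta(A|B)}$. The same computation, applied to the definition of $Y_\delta$ and to \eqref{eq:Yop}, gives the two formulas for $Y_\delta$.

(2) By Lemma \ref{lem:haagerup} and \eqref{eq:Yop}, the four norms in question belong to the following spaces:
\begin{align*}
\|\cdot\|_{p;AB|CD}&:\ B(u)\oh E_0\oh D(v), & X_\delta&:\ B(v)\oh E_0\oh D(v),\\
\|\cdot\|_{p;BC|AD}&:\ B(u)\oh E_1\oh D(v), & Y_\delta&:\ B(u)\oh E_1\oh D(u).
\end{align*}
Kouba's theorem, applied to the left column, shows that $W_\delta$ is the norm of $B(u)\oh E\oh D(v)=S_p[E]$. By Lemma \ref{lem:variation} with $q=2$ and $r=p$, the functional $N_\delta$ in \eqref{eq:N} is then the norm of $S_2[E]$. Since $(u+v)/2=1/2$, Kouba's theorem applied to the right column shows that $[X_\delta,Y_\delta]_{1/2}$ is the norm of $S_2[E]$ as well.

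(3) Lemma \ref{lem:haagerup} gives $X_\delta^*=X_{-\delta}$ and $Y_\delta^*=Y_{-\delta}$. So $N_\delta^*=N_{-\delta}$ by \eqref{eq:interp} and \eqref{eq:midpoint}. The norms $X_\delta$ and $Y_\delta$ are invariant under complex conjugation by (1). So is $N_\delta$, as one sees by replacing $F(z)$ with $\overline{F(\bar z)}$. Thus the bilinear pairing can be replaced by the inner product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $V$ be an isometry on one of the four systems. By Lemma \ref{lem:haagerup}, both $V$ and $V^*$ are contractions for $X_\delta$ and for $Y_\delta$, hence for $N_\delta$. So $N_\delta(V\psi)=N_\delta(\psi)$. This proves invariance under isometries and independence of the purification.

(1) Exchanging $A$ with $C$, or $B$ with $D$, exchanges the bipartitions $AB|CD$ and $BC|AD$. Since $[X,Y]_{1/2}=[Y,X]_{1/2}$, the definition \eqref{eq:N} is unchanged.

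(2) By Lemma \ref{lem:key}(1) and the additivity of $H_\beta$, the norms $X_\delta$ and $Y_\delta$ are multiplicative on product vectors. Taking tensor products of analytic functions in \eqref{eq:midpoint}, we get
$$N_\delta(\psi\otimes\psi')\le N_\delta(\psi)N_\delta(\psi')$$
for both signs of $\delta$. By Lemma \ref{lem:key}(3), there are $\varphi,\varphi'$ of $N_{-\delta}$-norm one with $\langle\varphi,\psi\rangle=N_\delta(\psi)$ and $\langle\varphi',\psi'\rangle=N_\delta(\psi')$. Then $N_{-\delta}(\varphi\otimes\varphi')\le1$, and so
$$N_\delta(\psi\otimes\psi')\ge\langle\varphi\otimes\varphi',\psi\otimes\psi'\rangle=N_\delta(\psi)N_\delta(\psi').$$

(3) By (1), invariance under isometries and Stinespring's theorem, it is enough to show that
\begin{equation}\label{ineq:discard}
I_\alpha(A:C_1|B)\le I_\alpha(A:C_1C_2|B).
\end{equation}
Both sides can be computed on the same vector $\psi\in ABC_1C_2D$. Let $X'_\delta,Y'_\delta,N'_\delta$ be the norms associated with the four systems $(A,B,C_1,C_2D)$. Then $X'_\delta=X_\delta$, while on unit vectors
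$$Y'_\delta=e^{\delta H_\beta(A|C_2D)},\qquad Y_\delta=e^{\delta H_\beta(A|D)}.$$
By \eqref{ineq:cond}, we have $Y'_\delta\le Y_\delta$ if $\delta>0$, and $Y'_\delta\ge Y_\delta$ if $\delta<0$. By \eqref{eq:midpoint}, the same inequalities hold between $N'_\delta$ and $N_\delta$. In both cases \eqref{ineq:discard} follows.

(4) Duality and \eqref{ineq:discard} give
$$I_\alpha(A:C_1|BC_2)=I_\alpha(A:C_1|D)\le I_\alpha(A:C_1C_2|D)=I_\alpha(A:C_1C_2|B).$$

It remains to prove non-negativity. By \eqref{ineq:discard} we may assume that $C=\com$. Then $E=[A(u),A(v)]_{1/2}=A(\frac12)$, so $S_2[E]=(BAD)(\frac12)$. Hence $N_\delta$ is the Hilbert norm and $I_\alpha=0$.
\end{proof}

\begin{rem}
The range $2/3\le\alpha\le2$ is exactly the range in which $1\le p\le\infty$. For $B=D=\com$ we have $N_\delta=\|\cdot\|_{p;A|C}$, so an extension to $\alpha>2$ along these lines would have to work with quasi-norms.
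\end{rem}

\section{Comparison with Markov chains}\label{sect:markov}

Theorem \ref{thm:markov} rests on two lemmas. In both we use that, for a purification $\psi$ of $\rho$ and a state $\sigma$ on $ABC$,
\begin{equation}\label{eq:Dnorm}
\|\sigma^{-\delta/2}\psi\|^2_{2\alpha;ABC|D}=\|\sigma^{-\delta/2}\rho\,\sigma^{-\delta/2}\|_\alpha=e^{\delta D_\alpha(\rho\|\sigma)}
\end{equation}
whenever the divergence is finite.

\begin{lem}\label{lem:upper}
If $\sigma$ has the form \eqref{eq:cqmarkov}, then $I_\alpha(A:C|B)_\rho\le D_\alpha(\rho\|\sigma)$ for every state $\rho$ on $ABC$.
\end{lem}

\begin{proof}
We claim that for $0<\delta\le1/2$ and all $\varphi\in ABCD$,
\begin{equation}\label{ineq:claim}
N_\delta(\sigma^{\delta/2}\varphi)\le\|\varphi\|_{2/(1-\delta);ABC|D}.
\end{equation}
Assume that the right side equals one, and fix states $\eta$ on $B$ and $\zeta$ on $D$. By H\"older's inequality, $\chi:=\zeta^{\delta/2}\varphi$ has Hilbert norm at most one. Write $\sigma=MPQ$, where
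$$M:=\sum_b\mu_b\proj b,\qquad P:=\sum_b\proj b\otimes\tau^b,\qquad Q:=\sum_b\proj b\otimes\omega^b$$
are commuting positive operators acting on $B$, $AB$ and $BC$, respectively. The function
$$F(z):=\eta^{\delta/2}M^{\delta/2}P^{\delta(1-z)}Q^{\delta z}\chi$$
is entire and bounded on the strip, and $F(1/2)=(\eta\otimes\zeta)^{\delta/2}\sigma^{\delta/2}\varphi$.

We have $F(it)=\eta^{\delta/2}P^{\delta/2}(MP)^{\delta/2}\chi_t$, where $\chi_t:=P^{-i\delta t}Q^{i\delta t}\chi$ has Hilbert norm at most one. The operators in front of $\chi_t$ act on $AB$. So H\"older's inequality gives
$$\|F(it)\|_{p;AB|CD}\le\|\eta^{\delta/2}P^{\delta/2}\|_{2/\delta}\,\|(MP)^{\delta/2}\|_{2/\delta},$$
with both norms on the right computed on $AB$. The second factor is $(\tr MP)^{\delta/2}=1$. For the first one, the Araki--Lieb--Thirring inequality \cite{Araki} yields
$$\|\eta^{\delta/2}P^{\delta/2}\|_{2/\delta}^{2/\delta}=\tr(P^{\delta/2}\eta^\delta P^{\delta/2})^{1/\delta}\le\tr[\eta P]=1,$$
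because $\tr_AP=\mathbf 1_B$. Exchanging the roles of $P$ and $Q$, we also get $\|F(1+it)\|_{p;BC|AD}\le1$. Thus $W_\delta(F(1/2))\le1$. Taking the supremum over $\eta$ and $\zeta$ proves \eqref{ineq:claim}.

To prove the lemma we may assume that $D_\alpha(\rho\|\sigma)<\infty$. If $\alpha>1$, apply \eqref{ineq:claim} to $\varphi=\sigma^{-\delta/2}\psi$ and use \eqref{eq:Dnorm}, noting that $2/(1-\delta)=2\alpha$.

If $\alpha<1$, then $\delta<0$. Lemma \ref{lem:key}(3) and \eqref{ineq:claim} for $-\delta$ give
$$|\langle\varphi,\sigma^{-\delta/2}\psi\rangle|\le N_{-\delta}(\sigma^{-\delta/2}\varphi)N_\delta(\psi)\le\|\varphi\|_{2/(1+\delta);ABC|D}\,N_\delta(\psi)$$
for all $\varphi$. The exponent conjugate to $2/(1+\delta)$ is $2\alpha$. Hence $e^{\delta D_\alpha(\rho\|\sigma)}\le N_\delta(\psi)^2$ by \eqref{eq:Dnorm}. Taking logarithms and dividing by $\delta<0$ finishes the proof.
\end{proof}

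The convexity and minimax step in the next proof is familiar from the study of the doubly minimized mutual information \cite{CG,Burri}.

\begin{lem}\label{lem:trivialB}
If $B=\com$, then $I_\alpha(A:C|B)_\rho=\inf_{\tau,\omega}D_\alpha(\rho\|\tau_A\otimes\omega_C)$, where $\tau,\omega$ run over the positive definite states.
\end{lem}

\begin{proof}
The two endpoint norms of $W_\delta$ are now $\|\cdot\|_{p;A|DC}$ and $\|\cdot\|_{p;AD|C}$. These are the norms of
$$A(u)\oh D(v)\oh C(v)\qquad\text{and}\qquad A(u)\oh D(u)\oh C(v).$$
By Kouba's theorem, $W_\delta$ is the norm of $S_p[D(\frac12)]$ with $H=A$ and $K=C$. The norm of $S_2[D(\frac12)]$ is the Hilbert norm. So Lemma \ref{lem:variation} with $q=p$ and $r=2$, together with \eqref{eq:N}, gives
$$N_\delta(\psi)^2=\opt{\delta}_{\zeta}\ \opt{-\delta}_{\tau,\,\omega}\ G,\qquad G:=\big\langle\psi,(\tau_A^{-\delta}\otimes\omega_C^{-\delta}\otimes\zeta_D^{\delta})\psi\big\rangle.$$

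For $0<r\le1/2$, the map $\zeta\mapsto\zeta^r$ is operator concave. By Lieb's theorem \cite{Lieb}, $(\tau,\omega)\mapsto\tau^r\otimes\omega^r$ is jointly operator concave. Inversion is operator convex and decreasing, so the corresponding maps with exponent $-r$ are operator convex. Hence, for either sign of $\delta$, the function $G$ is concave in the variable that is maximized and convex in the variable that is minimized.

The maximized variable carries a positive exponent, so $G$ extends continuously in it to the compact set of all states, or pairs of states. This extension changes neither iterated extremum. Indeed, by concavity and $G\ge0$, mixing that variable with weight $t$ with the maximally mixed one leaves at least $(1-t)G$. Sion's minimax theorem \cite{Sion} therefore allows us to exchange the two optimizations.

Put $\varphi:=(\tau\otimes\omega)^{-\delta/2}\psi$. H\"older's inequality for $\delta>0$, and its reverse form for $\delta<0$, give
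$$\opt{\delta}_\zeta\tr[\varphi_D\zeta^\delta]=\|\varphi_D\|_\alpha=\|\varphi_{AC}\|_\alpha=e^{\delta D_\alpha(\rho\|\tau\otimes\omega)}.$$
Applying $\opt{-\delta}$ over $\tau,\omega$, we obtain $N_\delta(\psi)^2=\exp(\delta\inf_{\tau,\omega}D_\alpha(\rho\|\tau\otimes\omega))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
Let $\sigma$ be a Markov chain. By the structure theorem of Hayden, Jozsa, Petz and Winter \cite{HJPW},
$$B=\bigoplus_kL_kR_k,\qquad\sigma=\bigoplus_k\mu_k\,\tau^k_{AL_k}\otimes\omega^k_{R_kC}$$
for some probability vector $(\mu_k)$ and states $\tau^k,\omega^k$. Embed all $L_k$ in one space $L$ and all $R_k$ in one space $R$, and record $k$ in a register $K$. This defines an isometry $V:B\to KLR$ such that
$$V\sigma V^*=\sum_k\mu_k\proj k_K\otimes\tau^k_{AL}\otimes\omega^k_{RC}.$$
By Theorem \ref{thm:structure}(4), applied to $R$ and by symmetry to $L$, and then by Lemma \ref{lem:upper},
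\begin{align*}
I_\alpha(A:C|B)_\rho&=I_\alpha(A:C|KLR)_{V\rho V^*}\le I_\alpha(AL:RC|K)_{V\rho V^*}\\
&\le D_\alpha(V\rho V^*\|V\sigma V^*)=D_\alpha(\rho\|\sigma).
\end{align*}
This proves \eqref{ineq:markov}.

Now let $\rho=\sum_b\lambda_b\proj b\otimes\rho^b$, where we omit the terms with $\lambda_b=0$. Choose purifications $\psi^b\in ACD_b$ of $\rho^b$ and put $D:=\bigoplus_bD_b$. Then $\psi:=\sum_b\sqrt{\lambda_b}\,|b\rangle\otimes\psi^b$ purifies $\rho$ and is block diagonal in $S_2[E]$. By \eqref{eq:block} and Lemma \ref{lem:trivialB},
\begin{equation}\label{eq:average}
e^{\delta I_\alpha(A:C|B)_\rho}=\sum_b\lambda_bN_\delta(\psi^b)^2=\sum_b\lambda_b\exp\Big(\delta\inf_{\tau,\omega}D_\alpha(\rho^b\|\tau\otimes\omega)\Big).
\end{equation}
Given positive definite states $\tau^b,\omega^b$, put
$$d_b:=D_\alpha(\rho^b\|\tau^b\otimes\omega^b),\qquad Z:=\sum_b\lambda_be^{\delta d_b},\qquad\mu_b:=\lambda_be^{\delta d_b}/Z.$$
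Since $\alpha\delta=\alpha-1$, the corresponding state \eqref{eq:cqmarkov} satisfies
$$e^{\alpha\delta D_\alpha(\rho\|\sigma)}=\sum_b\lambda_b^\alpha\mu_b^{1-\alpha}e^{\alpha\delta d_b}=Z^\alpha.$$
As each $d_b$ approaches its infimum, $Z$ tends to \eqref{eq:average}. So $D_\alpha(\rho\|\sigma)$ tends to $I_\alpha(A:C|B)_\rho$. All states of the form \eqref{eq:cqmarkov} are Markov chains, and thus equality holds in \eqref{ineq:markov}.
\end{proof}

\section{Dependence on the order}\label{sect:order}

Two more lemmas are needed for Theorem \ref{thm:order}. The first is an analogue of the fidelity bounds of Leditzky, Wilde and Datta \cite{LWD}.

\begin{lem}\label{lem:fidelity}
Let $1<\alpha\le2$ and $\hat\alpha=\alpha/(2\alpha-1)$. For all states $\rho,\rho'$ on $ABC$,
$$\big\|\sqrt\rho\sqrt{\rho'}\big\|_1^2\le\exp\Big(\delta\big[I_\alpha(A:C|B)_\rho-I_{\hat\alpha}(A:C|B)_{\rho'}\big]\Big).$$
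\end{lem}

\begin{proof}
By Uhlmann's theorem, there are purifications $\psi,\psi'$ with $|\langle\psi',\psi\rangle|=\|\sqrt\rho\sqrt{\rho'}\|_1$. By Lemma \ref{lem:key}(3), this is at most $N_\delta(\psi)N_{-\delta}(\psi')$. Since $1-1/\hat\alpha=-\delta$, the claim follows from \eqref{eq:I}.
\end{proof}

The second lemma is a counterpart, for norms, of Ando's monotonicity theorem for geometric means of exponentials \cite{Ando}.

\begin{lem}\label{lem:nested}
If $0<\delta'<\delta\le1/2$, then $N_{\delta'}\le N_\delta$ and $N_{-\delta}\le N_{-\delta'}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:key}(1) and \eqref{ineq:cond}, on unit vectors we have
$$Y_\delta=e^{-\delta H_\gamma(A|BC)}\ge e^{-\delta H_\gamma(A|B)}=X_{-\delta}.$$
Exchanging $B$ and $D$ gives $X_\delta\ge Y_{-\delta}$. Choose $\theta\in(0,1/2)$ with $\delta'=(1-2\theta)\delta$. By Lemma \ref{lem:haagerup},
$$[X_\delta,Y_\delta]_\theta\ge[X_\delta,X_{-\delta}]_\theta=X_{\delta'},\qquad[X_\delta,Y_\delta]_{1-\theta}\ge[Y_{-\delta},Y_\delta]_{1-\theta}=Y_{\delta'}.$$
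The reiteration formula in \eqref{eq:interp} now yields
$$N_\delta=\big[[X_\delta,Y_\delta]_\theta,[X_\delta,Y_\delta]_{1-\theta}\big]_{1/2}\ge[X_{\delta'},Y_{\delta'}]_{1/2}=N_{\delta'}.$$
The other inequality follows by Lemma \ref{lem:key}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $\psi$ be a purification of $\rho$.

(1) Here $\delta>0$. By \eqref{eq:midpoint} and \eqref{eq:interp}, $N_{\pm\delta}^2\le X_{\pm\delta}Y_{\pm\delta}$. In view of Lemma \ref{lem:key}(1), these two inequalities read
$$\delta I_\alpha\le\delta\big[H_\beta(A|B)-H_\gamma(A|BC)\big],\qquad-\delta I_{\hat\alpha}\le-\delta\big[H_\gamma(A|B)-H_\beta(A|BC)\big].$$
They are the two outer bounds. The inequality $I_{\hat\alpha}\le I_\alpha$ is Lemma \ref{lem:fidelity} with $\rho'=\rho$.

(2) As $\alpha\downarrow1$, we have $\hat\alpha\uparrow1$ and $\beta,\gamma\to1$. Both outer terms in (1) tend to $H(A|B)-H(A|BC)=I(A:C|B)$. This gives the limit from both sides.

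(3) We have $(1-1/\alpha)I_\alpha=2\log N_\delta(\psi)$. By Lemma \ref{lem:nested}, this is non-decreasing on each side of $\alpha=1$. Since $I_\alpha\ge0$, it is non-positive for $\alpha<1$ and non-negative for $\alpha>1$.

(4) If $\rho$ is a Markov chain, then \eqref{ineq:markov} with $\sigma=\rho$ and non-negativity give $I_\alpha=0$. Otherwise $I(A:C|B)_\rho>0$. By (2), we then have $N_{-\delta'}(\psi)<1<N_{\delta'}(\psi)$ for all small $\delta'>0$. Lemma \ref{lem:nested} extends this to all $0<\delta'\le1/2$. Hence $I_\alpha>0$ for every $\alpha$.
\end{proof}

\begin{rem}
These properties give exponential converse bounds. Suppose that $I(A:C|B)_\rho<I(A':C'|B)_{\rho'}$. By Theorem \ref{thm:order}(2),
$$c:=\delta\big[I_{\hat\alpha}(A':C'|B)_{\rho'}-I_\alpha(A:C|B)_\rho\big]>0$$
for some $\alpha>1$. Let $\rho_n$ be obtained from $\rho^{\otimes n}$ by arbitrary channels $A^{\otimes n}\to A'^{\otimes n}$ and $C^{\otimes n}\to C'^{\otimes n}$. Then additivity, data processing and Lemma \ref{lem:fidelity} show that
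$$\big\|\sqrt{\rho_n}\sqrt{\rho'^{\otimes n}}\big\|_1^2\le e^{-cn}\qquad\text{for all }n\ge1.$$
\end{rem}

\begin{rem}\label{rem:monotone}
Since $D_\alpha$ is non-decreasing in $\alpha$, Theorem \ref{thm:markov} shows that $I_\alpha$ is non-decreasing in $\alpha$ when $B$ is classical. By duality, the same holds when $\rho_{ABC}$ is pure. For general states we have only the comparisons in Theorem \ref{thm:order}(1) and (3), and we leave the monotonicity of $\alpha\mapsto I_\alpha$ open.
\end{rem}

\end{document}
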